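\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\env}{Env}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\isome}{Isom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cconv}{\overline{\conv}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Envelopes and faces of the isometric hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferenczi and Lopez-Abad that the
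isometric envelope of a subspace $Y$ is the smallest superspace of $Y$
complemented by a projection in the closed convex hull of the isometry group.
The proof observes that the stabilizer of $Y$ is a face of this hull, and
applies the Krein--Milman theorem. It works in every reflexive space, with no
assumption of separability or rotundity. We deduce their characterizations of
Hilbert space among reflexive spaces, now without separability, and of the
$L_p$-spaces among reflexive rearrangement invariant spaces on $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{The motivation}

Mazur's rotation problem and its multidimensional versions concern the extent
to which a large isometry group determines a Banach space, see \cite{CFR}. As a
tool for these questions, Ferenczi and Lopez-Abad \cite{FLA} attached to each
subspace $Y$ of a Banach space $X$ its \emph{isometric envelope} $\env(Y)$. A
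vector belongs to $\env(Y)$ when every net of surjective isometries which tends
to the identity on $Y$ also tends to the identity at that vector.

The fundamental theorem of \cite{FLA} describes envelopes in a reflexive space
$X$. If $X$ is strictly convex or separable, then $\env(Y)$ is
$1$-complemented. If $X$ is locally uniformly rotund (LUR), then $\env(Y)$ is
the smallest superspace of $Y$ complemented by a projection in the
\emph{isometric hull} $\cconv^{\rm WOT}(\isome(X))$. In LUR spaces the same is
true for the envelope defined by any semigroup of contractions, which extends
work of Calvert \cite{Calvert} on Korovkin sets. These statements are
Propositions 2.23, 2.24 and 2.28 of \cite{FLA}.

The proof in \cite{FLA}, the only one we know of, has several stages. An
auxiliary algebraic envelope is shown to be $1$-complemented in strictly convex
spaces. It is compared with $\env(Y)$ by a theorem of Megrelishvili \cite{M}. A
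quantitative LUR estimate then allows one to pass from the group to its convex
hull. The separable case is reached by approximating the norm with the invariant
LUR norms of Lancien \cite{Lancien}. Finally, the projection is identified
through the duality mapping and the Jacobs--de Leeuw--Glicksberg theory.

In Section 2 we replace these stages by one geometric fact: every vector is a
denting point of the closed convex hull of its own orbit. It follows that the
operators of the hull which fix $Y$ form a face. The extreme points of this face
are therefore limits of isometries, and the definition of the envelope applies
to them directly. The whole argument, including the denting property, uses only
weak compactness and the theorems of Hahn--Banach, Baire, Krein--Milman and
Milman. The result, Theorem \ref{main}, gives complementation, minimality and
uniqueness of the projection for isometric envelopes in \emph{all} reflexive
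spaces. The characterization of Hilbert space follows. In Section 3 we deduce
the characterization of the $L_p$-spaces, quoting the classical descriptions of
isometries and of contractive projections. We do not revisit the results of
\cite{FLA} on $L_1$, on full subspaces or on Fra\"iss\'e spaces.

Several ingredients are borrowed. Lemma \ref{slice} and its proof are due to
Namioka and Asplund \cite{NA}. Moving a small piece of an orbit by the group is
the idea behind \cite{M}, and dentability is also the basis of \cite{Lancien}.
Dantas and Doucha \cite[Theorem 3.1]{DD} show that, in separable spaces,
extremality of each vector in its symmetric orbit hull is equivalent to the
existence of an invariant strictly convex norm. The averaging in Lemma
\ref{zero} is that of \cite[Proposition 2.1]{FLA}, credited there to
W.~B.~Johnson, and applying it a second time to adjoints is standard for mean
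ergodic semigroups \cite[Chapter 8]{EFHN}. Our contribution is the face
argument, which makes the renorming and the estimates unnecessary, together with
the use of Proposition \ref{lines}.

\subsection{Notation}

Scalars are real or complex, and half-spaces are defined by continuous
real-linear functionals. We write $\isome(X)$ for the group of surjective linear
isometries of $X$, $[x]$ for the span of $x$, and WOT for the weak operator
topology. The space $X$ is LUR if for each unit vector $x$ and each $\vep>0$
there is $\delta>0$ such that $\|z+x\|\le 2-\delta$ whenever $\|z\|\le1$ and
$\|z-x\|\ge\vep$.

Semigroups of operators always contain $\id$. For such a semigroup $S$ and for
$Y\subseteq X$, we denote by $\fix(S)$ the space of common fixed points of $S$,
by $\stab_S(Y)$ the set of $T\in S$ fixing each point of $Y$, and by $S^*$ the
set of adjoints. The \emph{Korovkin envelope} $\env_S(Y)$ consists of those $x$
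such that, for every net $(T_i)$ in $S$,
\[
\|T_iy-y\|\to0\ \text{ for all } y\in Y
\quad\Longrightarrow\quad \|T_ix-x\|\to0 .
\]
We drop the subscript when $S=\isome(X)$, and call $Y$ \emph{an envelope} when
$\env(Y)=Y$. The fixed space of a surjective isometry is an envelope, as one
sees with a constant net.

Milman's theorem is the following statement: if $\cconv(A)$ is a compact subset
of a Hausdorff locally convex space, then its extreme points belong to
$\overline A$.

\section{Envelopes}

In this section $X$ is reflexive, $S$ is a semigroup of contractions on $X$, and
$H=\cconv^{\rm WOT}(S)$. The contractions form a WOT-compact set on which
multiplication is separately continuous. So $H$ is a compact convex semigroup,
and $Hx=\cconv(Sx)$ for every $x$. We assume throughout that one of the
following holds:
\begin{enumerate}[\rm(i)]
\item $S$ is a subgroup of $\isome(X)$;
\item $X$ is LUR.
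\end{enumerate}

\subsection{Convex hulls of orbits}

The first lemma is classical. We include its proof so that the argument is
complete.

\begin{lemma}[Namioka--Asplund]\label{slice}
Let $C\subseteq X$ be non-empty, separable, convex and weakly compact, and let
$\vep>0$. Then some open half-space meets $C$ in a non-empty set of diameter
less than $\vep$.
\end{lemma}

\begin{proof}
Let $E$ be the weak closure of the set of extreme points of $C$. Countably many
closed balls of radius $\vep/4$ cover $E$. By Baire's theorem there are one such
ball $B$ and a weakly open set $W$ with $\emptyset\ne E\cap W\subseteq B$. If
$E\subseteq W$, then $C\subseteq B$ and we are done. Otherwise put
$C_1=C\cap B$ and $C_2=\cconv(E\setminus W)$. By Krein--Milman,
$C=\conv(C_1\cup C_2)$.

The set $W$ contains an extreme point of $C$, which is outside $C_2$ by Milman's
theorem. Hence $\alpha:=\max_Cf-\max_{C_2}f>0$ for some real functional $f$.
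Consider $z=(1-t)c_1+tc_2$, with $c_j\in C_j$ and $0\le t\le 1$. If
$f(z)>\max_Cf-\alpha\eta$, then $t<\eta$, so $z$ is within $\eta\diam C$ of $B$.
It suffices to choose $\eta>0$ with $\eta\diam C<\vep/4$.
\end{proof}

\begin{lemma}\label{dent}
For every $x\in X$ and $\vep>0$,
\begin{equation}\label{eq:dent}
x\notin\cconv\{z\in Hx:\|z-x\|\ge\vep\}.
\end{equation}
In particular,
\begin{enumerate}[\rm(a)]
\item $x$ is an extreme point of $Hx$;
\item a net in $Hx$ which tends weakly to $x$ tends to $x$ in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and first let $S$ be countable. Lemma \ref{slice} gives an open
half-space $V$ meeting $Hx=\cconv(Sx)$ in a non-empty set of diameter less than
$\vep$. Then $gx\in V$ for some $g\in S$. As $g$ is an isometry of $Hx$ onto
itself, the open half-space $g^{-1}V$ contains $x$ and meets $Hx$ in a set of
diameter less than $\vep$. This gives \eqref{eq:dent}. For general $S$, a
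failure of \eqref{eq:dent} would be witnessed by countably many points $z$.
These lie in $\cconv(S_0x)$ for a countable subgroup $S_0$, so \eqref{eq:dent}
would fail for $S_0$.

Assume (ii). We may take $\|x\|=1$, and a real functional $f$ with
$\|f\|=f(x)=1$. If $z\in Hx$ and $\|z-x\|\ge\vep$, then
$f(z)\le\|z+x\|-1\le1-\delta$. This again gives \eqref{eq:dent}.

The endpoints of a non-trivial segment with midpoint $x$ are at the same
positive distance from $x$, so (a) follows. The set in \eqref{eq:dent} is weakly
closed, so (b) follows.
\end{proof}

\subsection{Korovkin and isometric envelopes}

Property (a) is enough to produce projections.

\begin{lemma}\label{zero}
Let $K$ be a WOT-compact convex semigroup of contractions on a Banach space,
such that each vector $x$ is an extreme point of $Kx$. Then there is $P\in K$
with $TP=P$ for all $T\in K$. Any such $P$ is a projection onto $\fix(K)$.
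\end{lemma}

\begin{proof}
Let $A$ be the average of $T_1,\dots,T_n\in K$, and let $Q\in K$ be a
WOT-cluster point of the means $M_k=\frac1k\sum_{j=0}^{k-1}A^j$. Since
$\|AM_k-M_k\|\le2/k$, we have $AQ=Q$. Thus each $z$ in the range of $Q$ is the
average of the points $T_jz\in Kz$, and extremality gives $T_jz=z$. So the
closed sets $\{Q\in K:TQ=Q\}$, $T\in K$, have the finite intersection property.
Any $P$ in their intersection takes its values in $\fix(K)$ and is the identity
there.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be reflexive and let $S$ be a semigroup of contractions satisfying
{\rm(i)} or {\rm(ii)}. Let $Y\subseteq X$, $H=\cconv^{\rm WOT}(S)$ and
$K=\stab_H(Y)$.
\begin{enumerate}[\rm(1)]
\item $\env_S(Y)=\fix(K)$, and this space is the range of a projection $P\in K$.
It is therefore $1$-complemented, and it is the smallest subspace containing $Y$
which is the range of a projection in $H$.
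\item Assume that {\rm(i)} holds or that $X^*$ is strictly convex. Then
$TP=PT=P$ for all $T\in K$. So $P$ is the least projection in $K$ and the only
projection in $H$ onto $\env_S(Y)$. It corresponds to the $K$-invariant
decomposition
\[
X=\env_S(Y)\oplus\fix(K^*)^\perp .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Note that $K$ is a WOT-compact convex semigroup. Let $x\in\fix(K)$, and let
$(T_i)$ be a net in $S$ tending to the identity on $Y$. All its WOT-cluster
points belong to $K$ and so fix $x$. By compactness $T_ix\to x$ weakly, and by
(b) in norm. Thus $x\in\env_S(Y)$.

Conversely, let $x\in\env_S(Y)$. By (a), applied at each $y\in Y$, the set $K$
is a face of $H$. So an extreme point $T$ of $K$ is extreme in $H$, and by
Milman's theorem it is the WOT-limit of a net $(T_i)$ in $S$. For $y\in Y$ we
have $T_iy\to y$ weakly, hence in norm by (b). Therefore $T_ix\to x$, that is,
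$Tx=x$. By Krein--Milman, every element of $K$ fixes $x$.

By (a), Lemma \ref{zero} applies to $K$ and provides $P$. A projection in $H$
whose range contains $Y$ belongs to $K$, so its range contains $\fix(K)$.

(2): Each $\phi\in X^*$ is an extreme point of $K^*\phi$, either by (a) for the
group $S^*$ or by strict convexity. Lemma \ref{zero} applied to $K^*$ gives
$R\in K$ such that $RT=R$ for all $T\in K$. Then $R=RP=P$, and so $TP=PT=P$ for
all $T\in K$. If $Q\in H$ is a projection onto $\env_S(Y)$, then $Q\in K$ and
$Q=PQ=P$. Finally, $P^*=R^*$ projects onto $\fix(K^*)$, so
$\ker P=\fix(K^*)^\perp$. This subspace is $K$-invariant because $PT=P$.
\end{proof}

With $S=\isome(X)$, the theorem applies to every reflexive space. With $X$ LUR
and $S$ the semigroup of all contractions, it says that $\env_S(Y)$ is the
smallest $1$-complemented subspace containing $Y$.

\begin{remark}
In \cite{FLA} the second summand is written by means of the duality mapping $J$,
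under the assumption that $X$ and $X^*$ are strictly convex. In that case a
contraction $T$ fixes $x$ if and only if $T^*$ fixes $Jx$. Hence
$\fix(K^*)=J(\env_S(Y))$ and $K^*=\stab_{H^*}(JY)$. Under (i), part (1) applied
in $X^*$ now gives the form stated in \cite{FLA}:
\begin{equation}\label{eq:dual}
X=\env_S(Y)\oplus\env_{S^*}(JY)^\perp .
\end{equation}

Under (ii), the formula $X=\env_S(Y)\oplus J(\env_S(Y))^\perp$ still holds, but
\eqref{eq:dual} holds for all $S$ and $Y$ exactly when the norm is Fr\'echet
differentiable. Recall \v Smulian's criterion: the norm is Fr\'echet
differentiable at a unit vector $x$ if and only if $\|f_n\|\le1$ and
$f_n(x)\to1$ imply $\|f_n-Jx\|\to0$. If this holds at every $x$, then for a net
of contractions both $T_ix\to x$ and $T_i^*Jx\to Jx$ are equivalent to
$\langle Jx,T_ix\rangle\to\|x\|^2$. So $J(\env_S(Y))=\env_{S^*}(JY)$. If it
fails at $x$, choose unit functionals with $0<f_n(x)\to1$ and
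$\inf_n\|f_n-Jx\|>0$. Let $S$ consist of $\id$ and the operators
$z\mapsto cf_n(z)x$, $0\le c\le1$. For $Y=[x]$ we then have $\env_S(Y)=Y$ and
$\env_{S^*}(JY)=X^*$.
\end{remark}

\subsection{Spaces with many envelopes}

We now take $S=\isome(X)$. The requirement that all lines be envelopes already
determines the norm from the isometry group. A similar differentiation argument
occurs in the proof of \cite[Theorem 4.3]{KR}.

\begin{proposition}\label{lines}
Let $X$ be a reflexive space whose $1$-dimensional subspaces are envelopes. Then
every continuous $\isome(X)$-invariant norm $N$ on $X$ is a multiple of
$\|\cdot\|$.
\end{proposition}

\begin{proof}
Since $N$ is convex and weakly lower semicontinuous, all elements of $H$ are
contractions for $N$. Given $z\ne0$, Theorem \ref{main} provides a projection
$\phi(\cdot)z$ in $H$, where $\phi(z)=1$. If $M$ is either of the two norms,
then
\[
M(z+th)\ge M\big(\phi(z+th)z\big)\ge\big(1+t\operatorname{Re}\phi(h)\big)M(z)
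\qquad(h\in X,\ t\in\mathbb R),
\]
with equality at $t=0$. So the derivative of $\log M(z+th)$ at $t=0$, when it
exists, is $\operatorname{Re}\phi(h)$ for both norms. On a segment avoiding $0$,
the functions $\log N$ and $\log\|\cdot\|$ are thus Lipschitz with the same
derivative almost everywhere. Hence $N/\|\cdot\|$ is constant on such segments,
and by homogeneity on $X\setminus\{0\}$.
\end{proof}

The next result was obtained for separable spaces in \cite[Corollary 2.29]{FLA}.

\begin{corollary}\label{hilbert}
A reflexive space is a Hilbert space if and only if all its closed subspaces are
envelopes. In dimension at least $3$, it is enough that the $2$-dimensional
subspaces be envelopes.
\end{corollary}

\begin{proof}
A closed subspace of a Hilbert space is the fixed space of an orthogonal
reflection. For the converse, envelopes are $1$-complemented by Theorem
\ref{main}. A space of dimension at least $3$ whose $2$-dimensional subspaces
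are all $1$-complemented is a Hilbert space, by Kakutani \cite{K} for real
scalars and Bohnenblust \cite{B} for complex scalars. In dimension at most $2$,
the compact group $\isome(X)$ preserves a Euclidean norm, and Proposition
\ref{lines} applies.
\end{proof}

\section{Envelopes in rearrangement invariant spaces}

We first record the behaviour of envelopes under directed unions. The argument
is that of \cite[Proposition 3.1]{FLA}, which now needs only reflexivity.

\begin{proposition}\label{union}
Let $X$ be reflexive, and let $Y$ be the closure of the union of an upward
directed family $(Y_i)$ of subspaces. Then
$\env(Y)=\overline{\bigcup_i\env(Y_i)}$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $P_i\in H$ be the projection onto
$\env(Y_i)$, and let $T$ be a WOT-cluster point of the net $(P_i)$. Then
$T\in\stab_H(Y)$, so $T$ fixes $\env(Y)$ by Theorem \ref{main}. Moreover $T$
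takes its values in $\overline{\bigcup_i\env(Y_i)}$.
\end{proof}

Rearrangement invariant (r.i.) spaces on $[0,1]$ are understood as in
\cite[Definition 2.a.1]{LT2}. In particular $L_\infty\subseteq X\subseteq L_1$
continuously, and the constant function $1$ has norm one. We denote Lebesgue
measure by $\lambda$, and quote two structure theorems.

\begin{enumerate}[\rm(A)]
\item (Ando \cite{Ando}, Bernau--Lacey \cite{BL}.) Let $1<p<\infty$, $p\ne2$. A
$1$-complemented subspace of $L_p$ has the form
$\{hu:u\in L_p(A,\Sigma,\nu)\}$. Here $h\in L_p$, $A=\{h\ne0\}$,
$d\nu=|h|^p\,d\lambda$, and $\Sigma$ is a $\sigma$-algebra of measurable subsets
of $A$.
\item (Kalton--Randrianantoanina \cite[Theorem 1.1]{KR}; for complex scalars see
\cite{Z} and the comment following that theorem.) Let $X$ be an r.i.\ space on
$[0,1]$ which is not isometrically equal to $L_2$. Each $U\in\isome(X)$ has the
form $Uf=a\cdot(f\circ\sigma)$, where $a$ is a non-vanishing Borel function and
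$\sigma$ is an invertible Borel map preserving null sets in both directions. If
$X$ is not a renorming of any $L_p$, $1\le p\le\infty$, then $|a|=1$ a.e.\ and
$\sigma$ preserves $\lambda$.
\end{enumerate}

The following is \cite[Theorem 3.16]{FLA}.

\begin{theorem}\label{ri}
For a reflexive r.i.\ space $X$ on $[0,1]$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $X=L_p$ with its usual norm, for some $1<p<\infty$;
\item every $1$-complemented subspace of $X$ is an envelope;
\item every $1$-dimensional subspace of $X$ is an envelope.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): By Corollary \ref{hilbert} we may assume $p\ne2$. Let $Z$
be a non-zero subspace of the form given in (A). For a finite partition $\pi$ of
$A$ into sets of $\Sigma$ of positive measure, let $Z_\pi$ be the span of the
functions $h1_B$, $B\in\pi$. Each cell is a standard non-atomic measure space.
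So there is an invertible $\nu$-preserving map $\tau$ of $A$ which leaves each
cell invariant and is ergodic on it. The formula
\[
hu+v\longmapsto h\cdot(u\circ\tau)-v
\qquad\big(u\in L_p(A,\nu),\ v\in L_p([0,1]\setminus A)\big)
\]
defines a surjective isometry of $L_p$ with fixed space $Z_\pi$. Thus the
$Z_\pi$ are envelopes. Their union is directed and dense in $Z$, so $Z$ is an
envelope by Proposition \ref{union}.

(2)$\Rightarrow$(3) follows from the Hahn--Banach theorem.

(3)$\Rightarrow$(1): It is enough to find $1\le p<\infty$ such that
$\|\cdot\|_p$ is continuous on $X$ and $\isome(X)$-invariant. Indeed, by
Proposition \ref{lines} and the normalization, $\|\cdot\|_p$ is then the norm of
$X$. As $X$ is complete and contains $L_\infty$, we get $X=L_p$, and reflexivity
excludes $p=1$.

We may assume that (B) applies. If $X$ is not a renorming of any $L_p$, then (B)
shows that $\|\cdot\|_1$ is invariant. Otherwise $X$ is a renorming of some
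$L_p$, with $1<p<\infty$, and
\[
m:=\sup\{\|U\|_{L_p\to L_p}:U\in\isome(X)\}<\infty .
\]
Let $0<c<m$, and choose an isometry $Uf=a\cdot(f\circ\sigma)$ of $X$ with
$\|U\|_{L_p\to L_p}>c$. A change of variables gives
$\|Uf\|_p^p=\int|f|^pw\,d\lambda$ for some weight $w$, and the set
$B=\{w>c^p\}$ has positive measure. Choose $B'\subseteq B$ of positive measure
with $\lambda(\sigma^{-1}B')\le\lambda(B)$. Some measure preserving
rearrangement $R\in\isome(X)$ moves the support $\sigma^{-1}B'$ of $U1_{B'}$
into $B$. Then
\[
m\|1_{B'}\|_p\ge\|URU1_{B'}\|_p\ge c\|U1_{B'}\|_p\ge c^2\|1_{B'}\|_p .
\]
Letting $c\to m$ gives $m\le1$. So every element of $\isome(X)$, together with
its inverse, is a contraction for $\|\cdot\|_p$, and this norm is invariant.
\end{proof}

Theorems \ref{main} and \ref{ri} together show that in $L_p$, $1<p<\infty$, the
envelope of a subspace is its smallest $1$-complemented superspace.

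\end{document}
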